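\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{b_{\mathfrak s}}
\newcommand{\bb}{b_{\mathfrak b}}

\numberwithin{equation}{section}

\begin{document}

\title{Non-local SDEs with critical Morrey drifts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kinzebulatov and Yue on $\alpha$-stable SDEs whose time-dependent drift has small critical Morrey norm. It covers weak existence, the weighted Krylov bound, the Feller property, conditional uniqueness and the Sobolev theory of the Kolmogorov equations. The underlying Adams-type inequality is obtained from a change of variable and Vitali's covering lemma. The probabilistic assertions then follow from one Gronwall-type estimate for the density.
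\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\ge2$, $1<\alpha<2$, and let $Z$ be the isotropic $\alpha$-stable process in $\R^d$ with generator $-(-\Delta)^{\frac\alpha2}$. We study weak solutions of
\begin{equation}
\label{sde}
X_t=x-\int_s^t b(r,X_r)\,dr+Z_t-Z_s,\qquad t\ge s.
\end{equation}
The only assumption on the Borel drift $b:\R^{1+d}\to\R^d$ concerns its size, which is measured in a norm invariant under the scaling of \eqref{sde}.

\begin{definition*}
For $z=(t,x)\in\R^{1+d}$ put $|z|_\alpha:=\max\{|t|^{1/\alpha},|x|\}$. Let $B_r(z)$ be the open balls of the metric $|z-z'|_\alpha$; their volume is a constant times $r^{d+\alpha}$. Fix $1<q\le2$. The Morrey norm of a function or vector field $V$ on $\R^{1+d}$ is
$$
[V]:=\sup_{r>0,\;z\in\R^{1+d}}r^{\alpha-1}\Big(\fint_{B_r(z)}|V|^q\Big)^{\frac1q}.
$$
\end{definition*}

For example, this norm is finite for the attracting field $x|x|^{-\alpha}$ and for the time singularity $|t|^{-1+1/\alpha}$. Our purpose is to give a simpler proof of the main result of Kinzebulatov and Yue \cite{KY}. Here is its short form; the full statements are Theorems \ref{thm1} and \ref{thm2}.

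\begin{theorem*}[\cite{KY}]
Let $b$ be the sum of a bounded field and a field of small Morrey norm.
\begin{enumerate}[label={\rm(\roman*)}]
\item From each starting point, \eqref{sde} has a weak solution, unique among those that obey a Krylov-type bound. These solutions form a strong Markov family with a strongly continuous Feller propagator.
\item The forward and backward Kolmogorov equations are well posed in parabolic Bessel potential spaces, and their solutions are stable under regularization of $b$.
\end{enumerate}
\end{theorem*}

Smallness cannot be dropped, see \cite[Example 1]{KY}.

\subsection{Literature}

1.~Weak well-posedness of \eqref{sde} for subcritical Lebesgue drifts goes back to Podolynny and Portenko \cite{PP}; Jin \cite{J} treated the time-dependent case. Kato class drifts were studied by Bogdan and Jakubowski \cite{BJ}, Kim and Song \cite{KS}, and Chen and Wang \cite{CW}. Kinzebulatov and Madou \cite{KM} reached critical singularities for time-independent drifts. For time-dependent Morrey drifts, the backward equation and the Feller propagator are in Kinzebulatov \cite{Ki}, and the complete theorem is in \cite{KY}. The same method has since been applied to kinetic equations \cite{JKY}.

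2.~The analytic input of \cite{Ki,KY} is a parabolic version of the inequalities of Fefferman and Phong \cite{F} and Adams \cite{A}. Its proof there follows Krylov \cite{Kr2}, who follows Chiarenza and Frasca \cite{CF}. One proves Hedberg's pointwise inequality \cite{He} for the parabolic kernel and applies it twice, assuming that powers of $|b|$ are $A_1$ weights. One then removes this assumption by means of the Coifman--Rochberg theorem and a bound for the maximal operator on Morrey spaces.

3.~Duhamel's formula for the density is a familiar tool for less singular drifts, see \cite{PP,BJ} and, recently, \cite{JM,Y}. The construction of weak solutions from occupation estimates and Skorokhod's representation is Krylov's \cite[Ch.\,2]{Kr1}. It is used for critical drifts in \cite{RZ,Y}; in \cite{Y}, as here, tightness comes from Khasminskii's moment argument \cite{Kh}. The induction that takes us from one-dimensional distributions to the law of the path is also standard, cf.\,\cite[Ch.\,4, Theorem 4.2]{EK}.

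\subsection{Proofs}

The argument differs from that of \cite{KY} in three places.

\begin{enumerate}
\item[--] \emph{The Adams-type inequality} (Section \ref{adams_sect}). A Riesz potential is an integral, over all radii $r$, of averages over balls. We take $\tau=r^{\alpha-1}V(z)$ as the variable of integration. For fixed $\tau$, Vitali's lemma bounds the resulting averaging operator, with a gain when $\tau$ is large. This replaces all the steps listed in item 2. The idea of a radius that depends on the point is Hedberg's, and the covering step is the one from the usual proof of Carleson's embedding theorem. We have not seen them combined in this way.

\smallskip

\item[--] \emph{The polynomial weight} (Section \ref{weight_sect}). In \cite[Proposition 2]{KY} the weight is absorbed into an elliptic kernel pointwise. This fails for the fractional parabolic kernels used there, and so \cite[Proposition 3]{KY} decomposes space into cubes and estimates near and far terms. We observe that the pointwise argument does work for the gradient of the heat kernel. It suffices to absorb the weight first and to factor the operator afterwards.

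\smallskip

\item[--] \emph{The process} (Section \ref{thm1_sect}). We estimate the density of $X_t$ and never solve the backward equation with drift. Lemma \ref{gronwall} gives the Krylov bound when applied to one density, and uniqueness when applied to the difference of two. Existence and the Feller property follow by compactness. The noise is carried along in the limit, so neither conservation of probability nor the law of the noise needs a separate proof. Fractional Sobolev spaces, embedding theorems and singular integrals play no role in the proof of Theorem \ref{thm1}.
\end{enumerate}

Given the Adams-type inequality, Theorem \ref{thm2} amounts to summing a geometric series. The factorization behind that series is part of the statement and is due to \cite{Ki,KY}.

No result of \cite{Ki,KY} is used. We rely on the heat kernel bounds \eqref{heat}, on the Vitali and Marcinkiewicz theorems as stated in Section \ref{adams_sect}, and on textbook probability: It\^o's formula, SDEs with Lipschitz drift, Kolmogorov's tightness criterion and Skorokhod's representation theorem.

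\subsection{Notations}

\begin{enumerate}[label=(\alph*)]

\item We write
$$
A:=(-\Delta)^{\frac\alpha2},\qquad a:=\alpha-1,\qquad \gamma:=\frac a\alpha<\frac12,\qquad p':=\frac p{p-1},\qquad b^{\frac1p}:=b|b|^{-1+\frac1p}.
$$
The norm $\|\cdot\|_p$, the operator norm $\|\cdot\|_{p\to p}$, the pairing $\langle\cdot,\cdot\rangle$ and the convolution $*$ refer to $\R^{1+d}$. The gradient $\nabla$ is spatial. $C_\infty$ is the space of continuous functions on $\R^d$ that vanish at infinity, and $\mathcal S$ is the Schwartz space on $\R^{1+d}$.

\item We fix $T>0$ and put $S:=[0,T]\times\R^d$. Constants $C$ depend only on $d,\alpha$ and the exponents involved. Constants $K$ may also depend on $T$ and on the $L^\infty$ norm of the bounded part of the drift.

\item For $0<\beta<d+\alpha$, the Riesz potential is $I_\beta f:=|\cdot|_\alpha^{\beta-d-\alpha}*f$.

\item Let $k(t,\cdot)$ be the kernel of $e^{-tA}$, with $k=0$ for $t\le0$. For $z=(t,x)$, $t>0$,
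\begin{equation}
\label{heat}
k(z)\le Ct|z|_\alpha^{-d-\alpha},\qquad |\nabla k(z)|\le C|z|_\alpha^{-1}k(z),
\end{equation}
see \cite{BG} and \cite[Lemma 5]{BJ}. In particular, $|\nabla k|\le Ct^{-1/\alpha}k$ is integrable on $S$. We put $k_{s,x}(t,y):=k(t-s,y-x)$, and $\nabla k*F:=\sum_i\partial_ik*F_i$ for a vector field $F$.

\item Let $\lambda\ge0$, $\cL:=\lambda+\partial_t+A$ and $\cL^*:=\lambda-\partial_t+A$. For $\nu>0$, the operator $\cL^{-\nu}$ is the convolution with
$$
k^{(\nu)}(t,x):=\Gamma(\nu)^{-1}e^{-\lambda t}t^{\nu-1}k(t,x).
$$
We have $k^{(\nu)}*k^{(\nu')}=k^{(\nu+\nu')}$ and, if $\lambda>0$, $\|k^{(\nu)}\|_1=\lambda^{-\nu}$. By \eqref{heat}, uniformly in $\lambda$,
\begin{equation}
\label{frac}
k^{(\nu)}(z)\le C|z|_\alpha^{\alpha\nu-d-\alpha},\qquad |\nabla k^{(\nu+\frac1\alpha)}|\le Ck^{(\nu)}.
\end{equation}

\item For $\lambda>0$ and $|\nu|<1$, the Bessel potential space $\mathbb W_\alpha^{2\nu,p}:=\cL^{-\nu}L^p$ has the norm $\|\cL^\nu\cdot\|_p$. If $\nu<0$, its elements are the distributions $\varphi\mapsto\langle g,(\cL^*)^{-\nu}\varphi\rangle$ with $g\in L^p$.

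\item A \emph{weak solution} starting at $(s,x)$ is a probability measure on the space of c\`adl\`ag paths $D([s,T],\R^d)$ under which the coordinate process $X$ satisfies
$$
X_s=x,\qquad \E\int_s^T|b(r,X_r)|\,dr<\infty,
$$
and \eqref{sde} holds with an isotropic $\alpha$-stable process $Z$. As usual, the increments of $Z$ after time $t$ are independent of $\mathcal F_t$, where $(\mathcal F_t)$ is the augmented canonical filtration.
\end{enumerate}

\section{Main results}

We consider the following class of vector fields.

\begin{enumerate}
\item[($\mathbf H$)] $b:\R^{1+d}\to\R^d$ is Borel and $b=\bs+\bb$, where $[\bs]<\infty$ and $\|\bb\|_\infty<\infty$.
\end{enumerate}

A \emph{regularization} of $b$ is a sequence of smooth fields $b_n=b_{n,\mathfrak s}+b_{n,\mathfrak b}$, each bounded and with bounded derivatives, such that
\begin{equation}
\label{bn}
[b_{n,\mathfrak s}]\le[\bs],\qquad\|b_{n,\mathfrak b}\|_\infty\le\|\bb\|_\infty,\qquad b_n\to b\ \text{ in }L^1_\loc.
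\end{equation}
Truncation does not increase these two norms, and by Minkowski's inequality neither does mollification. Thus the mollifications of $b$ form a regularization, and so do the mollified truncations used in \cite{KY}. We fix any regularization.

Put $\rho_x(y):=(1+\kappa|y-x|^2)^{-\theta/2}$, where $0<\kappa\le1$ and $d<\theta<d+\alpha$.

\begin{theorem}[SDE theory]
\label{thm1}
For every $p>d+1$ there is $c=c(d,\alpha,p,q)>0$ such that the following holds whenever $b$ satisfies {\rm($\mathbf H$)} with $[\bs]\le c$.
\begin{enumerate}[label={\rm(\roman*)}]
\item {\rm(Weak existence)} For every $(s,x)\in S$ there is a weak solution $\mathbb P_{s,x}$ starting at $(s,x)$. For every field $\mathsf f$ satisfying {\rm($\mathbf H$)} and every Borel function $h$,
\begin{equation}
\label{krylov}
\E_{s,x}\int_s^T|\mathsf fh|(t,X_t)\,dt\le K_{\mathsf f}\Big(\int_s^T\!\!\int_{\R^d}|\mathsf f|\,|h|^p\rho_x\,dy\,dt\Big)^{\frac1p},
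\end{equation}
where $K_{\mathsf f}=K([\mathsf f_{\mathfrak s}]+\|\mathsf f_{\mathfrak b}\|_\infty)^{1/p'}$ does not depend on $s,x,h$.

\item {\rm(Feller propagator)} The family $\{\mathbb P_{s,x}\}$ is strong Markov. The operators $P^{s,t}g(x):=\E_{s,x}g(X_t)$, $0\le s\le t\le T$, form a backward Feller propagator: they are positive contractions of $C_\infty$, strongly continuous in $(s,t)$, with $P^{s,s}=1$ and $P^{s,r}P^{r,t}=P^{s,t}$.

\item {\rm(Conditional weak uniqueness)} If a weak solution $\mathbb Q$ starting at $(s,x)$ satisfies, for some constant $N$,
\begin{equation}
\label{class}
\E_{\mathbb Q}\int_s^T|bh|(t,X_t)\,dt\le N\big\||b|^{\frac1p}h\big\|_{L^p([s,T]\times\R^d)}\quad\text{for all }h\in C_c(\R^{1+d}),
\end{equation}
then $\mathbb Q=\mathbb P_{s,x}$.
\end{enumerate}
\end{theorem}

For $1<p<\infty$ put $\sigma:=\gamma/p$ and $\sigma':=\gamma/p'$, so that $\sigma+\sigma'+\frac1\alpha=1$. Define
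$$
H_p:=|b|^{\frac1p}\cL^{-\sigma},\quad G_p:=\nabla\cdot\cL^{\sigma-1}b^{\frac1{p'}},\qquad
R_p:=b^{\frac1p}\cdot\nabla\cL^{\sigma'-1},\quad Q_p:=\cL^{-\sigma'}|b|^{\frac1{p'}}.
$$

\begin{theorem}[PDE theory]
\label{thm2}
For every $1<p<\infty$ there is $c=c(d,\alpha,p,q)>0$ with the following property. Let $b$ satisfy {\rm($\mathbf H$)} with $[\bs]\le c$, and let $\lambda>(\|\bb\|_\infty/c)^{1/\gamma}$. Then the four operators above are bounded on $L^p$,
$$
\|G_p\|_{p\to p}\|H_p\|_{p\to p}\le\tfrac12,\qquad\|Q_p\|_{p\to p}\|R_p\|_{p\to p}\le\tfrac12,
$$
and the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $f\in\mathbb W_\alpha^{2\sigma-2,p}$, the forward equation
\begin{equation}
\label{fp}
\cL\eta-{\rm div}\,(b\eta)=f
\end{equation}
has exactly one $L^p$ weak solution $\eta\in\mathbb W_\alpha^{2\sigma,p}$. It is given by
\begin{equation}
\label{series}
\begin{aligned}
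\eta&=\cL^{-\sigma}(1-G_pH_p)^{-1}\cL^{\sigma-1}f\\
&=\cL^{-1}f+\cL^{-\sigma}G_p(1-H_pG_p)^{-1}H_p\cL^{\sigma-1}f.
\end{aligned}
\end{equation}

\item If $f_n\to f$ in $\mathbb W_\alpha^{2\sigma-2,p}$, then the solutions $\eta_n$ of \eqref{fp} with data $b_n,f_n$ converge to $\eta$ in $\mathbb W_\alpha^{2\sigma,p}$.

\item If $p<\frac{d+1}d$, then $f=\delta_{t=0}\delta_x$ is admissible in {\rm(i)}. That is, the Cauchy problem for the forward equation with initial value $\delta_x$ has exactly one weak solution.

\item For every $f\in\mathbb W_\alpha^{-2\sigma',p}$, the time-reversed backward equation $\cL u+b\cdot\nabla u=f$ has exactly one weak solution in $\mathbb W_\alpha^{2-2\sigma',p}$, namely
$$
u=\cL^{\sigma'-1}(1+Q_pR_p)^{-1}\cL^{-\sigma'}f.
$$
The analogue of {\rm(ii)} holds in these spaces. If $p>d+1$, then $u$ is bounded and continuous, and the convergence is uniform.
\end{enumerate}
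\end{theorem}

\begin{definition*}[\cite{KY}]
A function $\eta\in\mathbb W_\alpha^{2\sigma,p}$ is an $L^p$ weak solution of \eqref{fp} if
\begin{equation}
\label{weak}
\langle\cL^\sigma\eta,(\cL^*)^{1-\sigma}\varphi\rangle-\langle H_p\cL^\sigma\eta,G_p^*(\cL^*)^{1-\sigma}\varphi\rangle=\langle f,\varphi\rangle\quad\text{for all }\varphi\in\mathcal S.
\end{equation}
\end{definition*}

The left-hand side of \eqref{weak} equals $\langle\eta,\cL^*\varphi\rangle+\langle b\eta,\nabla\varphi\rangle$. The equation in (iv) is likewise tested against $\varphi\in\mathcal S$.

\begin{remark}
These statements contain \cite[Theorems 1 and 2]{KY}; part (iv) is the dual result of \cite[Sect.\,6.1.1]{KY}. The hypothesis there is the smallness, for some $\epsilon>0$, of
$$
\big\||\bs|^{\frac1a}\big\|_{E_{1+\epsilon}}=\sup_{r,t,x}\,r\Big(r^{-d-\alpha}\int_t^{t+r^\alpha}\!\!\int_{|y-x|\le r}|\bs|^{\frac{1+\epsilon}a}\Big)^{\frac1{1+\epsilon}}.
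$$
Take $q=\min\{2,1/a\}>1$. A ball $B_r(z)$ is covered by two of the cylinders above, so H\"older's inequality gives $[\bs]\le C\||\bs|^{1/a}\|_{E_{1+\epsilon}}^a$. The same applies to $\mathsf f_{\mathfrak s}$. The uniqueness statement of \cite{KY} assumes, besides \eqref{class}, a second bound with $1$ in place of $|b|$. We will not need it.
\end{remark}

\section{Adams from Vitali}
\label{adams_sect}

We use two classical facts.
\begin{enumerate}
\item[--] \emph{Vitali's lemma} \cite[Theorem 1.2]{H}. A family of balls of bounded radii in a metric space has a disjoint subfamily such that each ball of the family meets a ball of the subfamily of at least half its radius.
\item[--] \emph{Marcinkiewicz's theorem} \cite[Theorem 1.3.2]{G}. If a linear operator is a contraction on $L^\infty$ and is of weak type $(1,1)$ with constant $N$, then its norm on $L^p$, $1<p<\infty$, is at most $2(p'N)^{1/p}$.
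\end{enumerate}

\begin{proposition}
\label{prop1}
Let $1<p<\infty$, and let $U,V\ge0$ have finite Morrey norms. Then
\begin{align}
\|V^{\frac1p}I_{a/p}\|_{p\to p}&\le C[V]^{\frac1p},\label{half}\\
\|U^{\frac1{p'}}I_aV^{\frac1p}\|_{p'\to p'}&\le C[U]^{\frac1{p'}}[V]^{\frac1p}.\label{whole}
\end{align}
\end{proposition}

\begin{proof}
To prove \eqref{half}, we may assume that $[V]=1$ and that $V$ is finite everywhere. For $f\ge0$, Fubini's theorem gives
$$
I_{a/p}f(z)=C\int_0^\infty r^{\frac ap}\Big(\fint_{B_r(z)}f\Big)\frac{dr}r.
$$
Where $V(z)>0$, substitute $r=r_\tau(z):=(\tau/V(z))^{1/a}$. This yields
\begin{equation}
\label{subst}
V(z)^{\frac1p}I_{a/p}f(z)=C\int_0^\infty\tau^{\frac1p}M_\tau f(z)\,\frac{d\tau}\tau,\qquad M_\tau f(z):=\fint_{B_{r_\tau(z)}(z)}f.
\end{equation}
Where $V(z)=0$ we put $M_\tau f(z):=0$, and \eqref{subst} remains true.

The operator $M_\tau$ is linear and is a contraction on $L^\infty$. To find its weak type $(1,1)$ constant, take $f\in L^1$, $\mu>0$ and $E:=\{|M_\tau f|>\mu\}$. The balls $B_{r_\tau(z)}(z)$, $z\in E$, have volume less than $\|f\|_1/\mu$. Let $B_i=B_{r_i}(z_i)$ be the disjoint, hence countable, subfamily given by Vitali's lemma. Every $z\in E$ then lies in some $B_{3r_i}(z_i)$ with $r_\tau(z)\le2r_i$. The last inequality says that $V(z)\ge\tau(2r_i)^{-a}$. By Chebyshev's inequality and $[V]=1$, the points with this property fill at most the fraction $\min\{1,\tau^{-q}\}$ of $B_{3r_i}(z_i)$. Since $\mu|B_i|<\int_{B_i}|f|$, we obtain
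$$
|E|\le3^{d+\alpha}\min\{1,\tau^{-q}\}\sum_i|B_i|\le3^{d+\alpha}\min\{1,\tau^{-q}\}\frac{\|f\|_1}\mu.
$$
By Marcinkiewicz's theorem, $\|M_\tau\|_{p\to p}\le C\min\{1,\tau^{-q/p}\}$. Now \eqref{subst} and Minkowski's inequality give
$$
\|V^{\frac1p}I_{a/p}\|_{p\to p}\le C\int_0^\infty\min\big\{\tau^{\frac1p},\tau^{\frac{1-q}p}\big\}\frac{d\tau}\tau.
$$
The integral is finite because $q>1$. This proves \eqref{half}.

The kernel of $I_{a/p'}I_{a/p}$ is at least
$$
\int_{|\zeta|_\alpha<|z|_\alpha}(2|z|_\alpha)^{\frac a{p'}-d-\alpha}\,|z|_\alpha^{\frac ap-d-\alpha}\,d\zeta=C^{-1}|z|_\alpha^{a-d-\alpha}.
$$
Hence the operator in \eqref{whole} is dominated by $C(U^{1/p'}I_{a/p'})(I_{a/p}V^{1/p})$. We bound the first factor by \eqref{half} with exponent $p'$. The second factor is the adjoint of the operator in \eqref{half}.
\end{proof}

\section{Weighted form of Proposition \ref{prop1}}
\label{weight_sect}

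In this section and the next, $p>d+1$. We start with two properties of the Morrey norm. If $J$ is a time interval of length $\ell$, then
\begin{equation}
\label{slab}
[\one_{J\times\R^d}]\le\ell^\gamma,\qquad\int_{(J\times\R^d)\cap B_r(z)}|V|\le C[V]\,r^d\min\{r,\ell^{\frac1\alpha}\}.
\end{equation}
Indeed, $J\times\R^d$ fills at most the fraction $\min\{1,\ell r^{-\alpha}\}$ of a ball of radius $r$, and $1/q>\gamma$. This gives the first bound. For $r\le\ell^{1/\alpha}$ the second is H\"older's inequality. For larger $r$, cover the domain of integration by $C(r\ell^{-1/\alpha})^d$ balls of radius $\ell^{1/\alpha}$.

In particular, $[\one_Sb]\le[\bs]+T^\gamma\|\bb\|_\infty$ for every $b$ satisfying ($\mathbf H$).

Functions on $S$ are extended by zero. For $U\ge0$ put
$$
\|u\|_{U,w}:=\Big(\int_SU\,|wu|^{p'}\Big)^{\frac1{p'}},\qquad\text{where }w=1\ \text{ or }\ w(y)=w_x(y):=(1+|y-x|)^\alpha.
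$$
Both weights satisfy $w(y)\le(1+|y-y'|)^\alpha w(y')$.

\begin{lemma}
\label{weighted}
Let $U,V\ge0$ have finite Morrey norms and vanish outside $J\times\R^d$, where $J\subset[0,T]$ is an interval of length $\ell$. Then, for $u\ge0$ and $(s,x)\in S$,
\begin{align}
\big\||\nabla k|*(Vu)\big\|_{U,w}&\le C_0(1+\ell)[U]^{\frac1{p'}}[V]^{\frac1p}\|u\|_{V,w},\label{w1}\\
\|k_{s,x}\|_{U,w_x}&\le K[U]^{\frac1{p'}},\label{w2}
\end{align}
where $C_0=C_0(d,\alpha,p,q)$.
\end{lemma}

\begin{proof}
For $z=(t,y)$ with $t>0$ we have $t(1+|y|)^\alpha\le2(t+t|y|^\alpha)\le2(1+t)|z|_\alpha^\alpha$. So, by \eqref{heat},
\begin{equation}
\label{absorb}
(1+|y|)^\alpha k(z)\le C(1+t)|z|_\alpha^{-d},\qquad(1+|y|)^\alpha|\nabla k(z)|\le C(1+t)|z|_\alpha^{-d-1}.
\end{equation}
Since $|z|_\alpha^{-d-1}$ is the kernel of $I_a$, it follows that
$$
w\cdot\big(|\nabla k|*(Vu)\big)\le C(1+\ell)\,I_a(Vwu)\quad\text{on }J\times\R^d.
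$$
Applying \eqref{whole} to the function $V^{1/p'}wu$, we get \eqref{w1}.

Next, we use the first bound in \eqref{absorb} and the second bound in \eqref{slab} on the dyadic shells centered at $(s,x)$:
$$
\|k_{s,x}\|_{U,w_x}^{p'}\le K[U]\sum_{j\in\mathbb Z}2^{-jdp'}\min\{2^{j(d+1)},2^{jd}\}.
$$
The series converges, since $p>d+1$ means that $d<dp'<d+1$.
\end{proof}

The constant in Theorem \ref{thm1} is $c:=1/(8C_0)$.

\begin{lemma}
\label{gronwall}
Let $b$ satisfy {\rm($\mathbf H$)} with $[\bs]\le c$. Let $u,u_0\ge0$ be functions on $S$ such that
$$
u\le u_0+|\nabla k|*(|b|u)\ \text{ a.e.\ on }S,\qquad\|u\|_{|b|,w}<\infty.
$$
Then $\|u\|_{|b|,w}\le K\|u_0\|_{|b|,w}$.
\end{lemma}

\begin{proof}
Divide $[0,T]$ into consecutive intervals $J_1,\dots,J_N$ of equal length $\ell\le1$ with $\ell^\gamma\|\bb\|_\infty\le c$. By \eqref{slab}, the functions $V_j:=\one_{J_j\times\R^d}|b|$ satisfy $[V_j]\le2c$. Since $k$ vanishes for negative times, on $J_j\times\R^d$ we have $u\le u_0+\sum_{i\le j}|\nabla k|*(V_iu)$. Put $m_j:=\|u\|_{V_j,w}$. Using \eqref{w1} with $J=J_j$ for $i=j$, and with $J=[0,T]$ for $i<j$, we get
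$$
m_j\le\|u_0\|_{|b|,w}+\frac12m_j+\frac{1+T}4\sum_{i<j}m_i.
$$
As $m_j$ is finite, induction on $j$ gives $m_j\le K\|u_0\|_{|b|,w}$. It remains to sum over $j$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{thm1_sect}

\subsection{Preliminaries}

\subsubsection{Duhamel's formula}
Consider any weak solution starting at $(s,x)$. Let $s\le r\le t\le T$, let $\Phi\ge0$ be bounded and $\mathcal F_r$-measurable, and let $g\in C_c^\infty(\R^d)$. It\^o's formula for the function $(\tau,y)\mapsto e^{-(t-\tau)A}g(y)$, which is bounded and has bounded derivatives, gives
\begin{equation}
\label{ito}
\E[\Phi g(X_t)]=\E\big[\Phi\,e^{-(t-r)A}g(X_r)\big]-\E\Big[\Phi\int_r^tb(\tau,X_\tau)\cdot\nabla e^{-(t-\tau)A}g(X_\tau)\,d\tau\Big].
\end{equation}
Define the measure $\mu(dt\,dy):=\one_{\{r<t<T\}}\E[\Phi;X_t\in dy]\,dt$. The measure $|b|\mu$ is finite and $\nabla k\in L^1(S)$. So we can integrate \eqref{ito} against a test function of $t$ and use Fubini's theorem. The result is that $\mu=u_0+\nabla k*(b\mu)$ on $S$, where $u_0(t,y):=\E[\Phi\,k(t-r,y-X_r)]$. The right-hand side is an integrable function. Hence $\mu$ has a density $u$, and
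\begin{equation}
\label{duhamel}
u=u_0+\nabla k*(bu)\quad\text{a.e.\ on }S.
\end{equation}
In the case $r=s$, $\Phi=1$ we call $u$ \emph{the density} of the solution and denote it by $\eta$. In that case $u_0=k_{s,x}$. In general, $0\le u\le\|\Phi\|_\infty\eta$.

\subsubsection{A priori bound on the density}
The SDE with drift $b_n$ has a unique strong solution, which is a Markov process. Denote its expectations, transition operators and densities by $\E^n_{s,x}$, $P_n^{s,t}$ and $\eta^n_{s,x}$.

\begin{lemma}
\label{apriori}
The density $\eta=\eta^n_{s,x}$ satisfies, with $K$ independent of $n,s,x$,
\begin{equation}
\label{dens}
\|\eta\|_{U,w_x}\le K[U]^{\frac1{p'}}\quad\text{for all }U\ge0\text{ on }S\text{ with }[U]<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{duhamel},
\begin{equation}
\label{sub}
\eta\le k_{s,x}+|\nabla k|*(|b_n|\eta)\quad\text{a.e.\ on }S.
\end{equation}
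We first check that $\|\eta\|_{|b_n|,w_x}$ is finite. Take $\lambda=0$ in the definition of $k^{(\nu)}$. As $b_n$ is bounded, \eqref{sub} gives $\eta\le k_{s,x}+Mk^{(\gamma)}*\eta$ with $M=M(n)$. Iterating $m$ times, we get
$$
\eta\le k_{s,x}\sum_{j<m}\frac{(MT^\gamma)^j}{\Gamma(1+j\gamma)}+M^mk^{(m\gamma)}*\eta.
$$
The $L^1(S)$ norm of the last term is at most $T(MT^\gamma)^m/\Gamma(1+m\gamma)$, which tends to zero. So $\eta$ is bounded by a multiple of $k_{s,x}$, and the finiteness follows from \eqref{w2}.

By \eqref{bn}, Lemma \ref{gronwall} applies to $b_n$ with a constant independent of $n$. Together with \eqref{w2} it gives $\|\eta\|_{|b_n|,w_x}\le K$. Now take the norm $\|\cdot\|_{U,w_x}$ in \eqref{sub} and use Lemma \ref{weighted} with $V=\one_S|b_n|$.
\end{proof}

\subsubsection{Krylov bound}
Let $X$ be any process on $[s,T]$ whose occupation measure has a density $\eta$ satisfying \eqref{dens}. By H\"older's inequality, for all Borel $h$,
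\begin{equation}
\label{kr}
\E\int_s^T(U|h|)(t,X_t)\,dt=\int_SU|h|\eta\le K[U]^{\frac1{p'}}\Big(\int_s^T\!\!\int_{\R^d}U|h|^pw_x^{-p}\Big)^{\frac1p}.
\end{equation}
We will need to estimate the last integral for $U=\one_S|b_n|$ and $U=\one_S|b_n-b|$. Since $\alpha p>d$, summing the second bound in \eqref{slab} over dyadic shells in $y$ gives, for $0\le r\le t\le T$ and $R\ge T^{1/\alpha}$,
\begin{equation}
\label{mass}
\int_r^t\!\!\int_{\R^d}Uw_x^{-p}\le K[U](t-r)^{\frac1\alpha},\qquad\int_0^T\!\!\int_{|y-x|>R}Uw_x^{-p}\le K[U]R^{d-\alpha p}.
\end{equation}
The second bound and \eqref{bn} imply that, for every $x$,
\begin{equation}
\label{eps}
\varepsilon_n(x):=\Big(\int_S|b_n-b|\,w_x^{-p}\Big)^{\frac1p}\to0.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\

\medskip

\noindent\emph{Proof of} (iii). We show that at most one weak solution starting at $(s,x)$ satisfies \eqref{class}. The solution constructed below satisfies it by \eqref{krylov}, since $\rho_x\le1$.

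Let $\mathbb Q^1,\mathbb Q^2$ be two such solutions, with densities $\eta^1,\eta^2$. Condition \eqref{class} says that the functional $h\mapsto\int_S|b|\eta^ih$ on $C_c$ is bounded in the norm of $L^p(S,|b|dz)$. It is therefore given by an element of $L^{p'}(S,|b|dz)$. A Radon measure is determined by its values on $C_c$, so this element is $\eta^i$. Thus $\|\eta^i\|_{|b|,1}<\infty$.

Suppose that $(X_{t_0},\dots,X_{t_m})$, where $s=t_0<\dots<t_m=r$, has the same law under $\mathbb Q^1$ and $\mathbb Q^2$. This is true for $m=0$. Let $\Phi\ge0$ be a bounded Borel function of this vector, and let $u^1,u^2$ be the corresponding functions in \eqref{duhamel}. They have the same $u_0$, so $u:=|u^1-u^2|$ satisfies
$$
u\le|\nabla k|*(|b|u),\qquad u\le(\sup\Phi)(\eta^1+\eta^2).
$$
By Lemma \ref{gronwall} with $w=1$, we have $bu^1=bu^2$ a.e. Hence, for every $t\in[r,T]$ and $g\in C_c^\infty(\R^d)$, the right-hand side of \eqref{ito} is the same for both solutions. So $(X_{t_0},\dots,X_{t_m},X_t)$ has the same law under both. By induction all finite-dimensional distributions agree, and $\mathbb Q^1=\mathbb Q^2$.

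\medskip

\noindent\emph{Proof of} (i). With (ii) in mind, we let the starting point vary. Take any $n_j\to\infty$ and any $(s_j,x_j)\to(s,x)$ in $S$. Let $X^j$ be the solution with drift $b_{n_j}$ starting at $(s_j,x_j)$, extended as a constant to earlier times. That is, for $0\le t\le T$,
\begin{equation}
\label{XY}
X^j_t=x_j-Y^j_t+Z_{t\vee s_j}-Z_{s_j},\qquad Y^j_t=\int_{s_j}^{t\vee s_j}b_{n_j}(r,X^j_r)\,dr.
\end{equation}

\emph{Step 1: compactness.} By \eqref{kr} and \eqref{mass},
$$
\sup_{n,y}\,\E^n_{r,y}\int_r^t|b_n(\tau,X_\tau)|\,d\tau\le K(t-r)^{\frac1{\alpha p}},\qquad0\le r\le t\le T.
$$
Write the $m$-th power of a time integral as $m!$ times an integral over $\tau_1<\dots<\tau_m$, and apply the Markov property at $\tau_{m-1},\dots,\tau_1$ and at the left endpoint. This gives
$$
\E|Y^j_t-Y^j_r|^m\le m!\,K^m(t-r)^{\frac m{\alpha p}}.
$$
With $m>\alpha p$, Kolmogorov's criterion shows that $\{Y^j\}$ is tight in $C([0,T],\R^d)$. Hence the pairs $(Y^j,Z)$ are tight in $C([0,T],\R^d)\times D([0,T],\R^d)$.

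We pass to a subsequence and use Skorokhod's theorem to obtain copies $(Y^j,Z^j)$ of these pairs that converge a.s.\ to some $(Y,Z)$. The relations \eqref{XY} hold for the copies. Put
$$
X_t:=x-Y_t+Z_{t\vee s}-Z_s.
$$
The process $Z$ is $\alpha$-stable, so it is a.s.\ continuous at any given time. Therefore
\begin{equation}
\label{as}
Z^j_{t_j}\to Z_t\quad\text{and}\quad X^j_{t_j}\to X_t\quad\text{a.s., whenever }t_j\to t\text{ in }[0,T].
\end{equation}
The increments of $Z^j$ after time $t$ are independent of $(Y^j_r,Z^j_r)_{r\le t}$. By \eqref{as}, the same is true for $(Y,Z)$.

\emph{Step 2: the density of the limit.} By \eqref{dens} with $U=\one_S$, the densities $\eta^j$ of $X^j$ are bounded in $L^{p'}(S)$. By \eqref{as}, $\int_Sh\eta^j\to\E\int_s^Th(t,X_t)\,dt$ for $h\in C_c$. So the occupation measure of $X$ has a density $\eta$, and $\eta^j\to\eta$ weakly in $L^{p'}(S)$. The functional $\|\cdot\|_{U,w_x}$ is convex and, by Fatou's lemma, lower semicontinuous on $L^{p'}(S)$. It is therefore weakly lower semicontinuous. Since $w_{x_j}/w_x\to1$ uniformly, $\eta$ satisfies \eqref{dens}, and so $X$ satisfies \eqref{kr}.

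We have $w_x^{-p}\le\rho_x$, because $\kappa\le1$ and $\theta<d+\alpha<\alpha p$. Thus \eqref{kr} with $U=\one_S|\mathsf f|$ gives \eqref{krylov}. By \eqref{mass}, it also gives
\begin{equation}
\label{finite}
\E\int_s^T|b(t,X_t)|\,dt\le K.
\end{equation}

\emph{Step 3: the equation.} Fix $m$ and $t\ge s$. By \eqref{kr} for $X^j$,
$$
\E\Big|Y^j_t-\int_{s_j}^{t\vee s_j}b_m(r,X^j_r)\,dr\Big|\le K\Big(\int_S|b_{n_j}-b_m|\,w_{x_j}^{-p}\Big)^{\frac1p}.
$$
Let $j\to\infty$. The field $b_m$ is bounded and continuous, so \eqref{as}, \eqref{eps} and Fatou's lemma yield
$$
\E\Big|Y_t-\int_s^tb_m(r,X_r)\,dr\Big|\le K\varepsilon_m(x).
$$
By \eqref{kr} for $X$, we also have $\E\int_s^T|b-b_m|(r,X_r)\,dr\le K\varepsilon_m(x)$. Letting $m\to\infty$, we get $Y_t=\int_s^tb(r,X_r)\,dr$ a.s. By continuity this holds for all $t\ge s$ simultaneously.

So $(X,Z)$ solves \eqref{sde}. This equation expresses $Z_t-Z_s$ through the path of $X$ up to time $t$. Hence the law of $(X_t)_{t\ge s}$ is a weak solution on the canonical space. By the uniqueness proved above, it does not depend on $n_j,s_j,x_j$ or on the subsequence. We denote it by $\mathbb P_{s,x}$.

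\medskip

\noindent\emph{Proof of} (ii). Let $g\in C_\infty$. The construction in (i) applies to any subsequence and always leads to $\mathbb P_{s,x}$. So \eqref{as} gives
\begin{equation}
\label{cc}
P_{n_j}^{s_j,t_j}g(x_j)\to P^{s,t}g(x)\quad\text{whenever }n_j\to\infty,\ (s_j,t_j,x_j)\to(s,t,x),\ s_j\le t_j.
\end{equation}
In particular, $P_n^{s,t}g\to P^{s,t}g$ pointwise. Given $(s_j,t_j,x_j)\to(s,t,x)$, we can thus choose $n_j\ge j$ with $|P_{n_j}^{s_j,t_j}g(x_j)-P^{s_j,t_j}g(x_j)|<1/j$. Then \eqref{cc} shows that $P^{s,t}g(x)$ is jointly continuous in $(s,t,x)$.

By \eqref{finite}, $\E_{s,x}|X_t-x|\le K+\E|Z_T|<\infty$. Hence $P^{s,t}g(x)\to0$ as $|x|\to\infty$, uniformly in $s,t$. Together with the joint continuity, this shows that $(s,t)\mapsto P^{s,t}g$ is a continuous map into $C_\infty$. Clearly, $P^{s,t}$ is a positive contraction and $P^{s,s}=1$.

Now take $(s_j,x_j)=(s,x)$ in (i). Let $s\le r\le t$, and let $\Phi$ be a bounded continuous function of the values of the path at finitely many times in $[s,r]$. The Markov property of $X^j$ reads
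$$
\E\big[\Phi(X^j)g(X^j_t)\big]=\E\big[\Phi(X^j)P_{n_j}^{r,t}g(X^j_r)\big].
$$
By \eqref{as}, \eqref{cc} and dominated convergence,
$$
\E_{s,x}\big[\Phi\,g(X_t)\big]=\E_{s,x}\big[\Phi\,P^{r,t}g(X_r)\big].
$$
This is the Markov property, and $\Phi=1$ gives $P^{s,t}=P^{s,r}P^{r,t}$. The strong Markov property follows in the usual way: approximate a stopping time from above by stopping times with finitely many values, and use the right continuity of the paths and the joint continuity of $P^{r,t}g(y)$. \hfill\qed

\section{Proof of Theorem \ref{thm2}}

\noindent\emph{Operator bounds.} By \eqref{frac}, both $|H_pv|$ and $|R_pv|$ are at most
$$
C|b|^{\frac1p}\,k^{(\sigma)}*|v|\le C|\bs|^{\frac1p}I_{a/p}|v|+C\|\bb\|_\infty^{\frac1p}\,k^{(\sigma)}*|v|.
$$
The adjoints of $G_p$ and $Q_p$ obey the same estimate with $p',\sigma'$ in place of $p,\sigma$ and with time reversed. Put $\delta:=[\bs]+\lambda^{-\gamma}\|\bb\|_\infty$. By \eqref{half} and Young's inequality,
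\begin{equation}
\label{ops}
\|H_p\|_{p\to p},\ \|R_p\|_{p\to p}\le C_1\delta^{\frac1p},\qquad\|G_p\|_{p\to p},\ \|Q_p\|_{p\to p}\le C_1\delta^{\frac1{p'}}.
\end{equation}
This holds for every field satisfying ($\mathbf H$). Take $c:=1/(4C_1^2)$. Then $\delta\le2c$, so both products of norms are at most $\frac12$. By \eqref{bn}, the same is true for every $b_n$.

We also note that, for $0<\nu<1$, the sets $\cL^\nu\mathcal S$ and $(\cL^*)^\nu\mathcal S$ are dense in $L^p$ and in $L^{p'}$. They lie in these spaces, since $\cL^\nu\varphi=k^{(1-\nu)}*\cL\varphi$, and similarly for $\cL^*$. The symbols $(\lambda\pm i\tau+|\xi|^\alpha)^\nu$ are smooth and non-zero for $\xi\ne0$. So both sets contain all functions with Fourier transform in $C_c^\infty(\{\xi\ne0\})$, and such functions are dense.

\medskip

\noindent\emph{Proof of} (i). Put $v:=\cL^\sigma\eta$ and $g:=\cL^{\sigma-1}f$; both belong to $L^p$. Identity \eqref{weak} says that $v-G_pH_pv-g$ annihilates $(\cL^*)^{1-\sigma}\mathcal S$. By density, it is equivalent to
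\begin{equation}
\label{veq}
(1-G_pH_p)v=g.
\end{equation}
Since $\|G_pH_p\|_{p\to p}\le\frac12$, this equation has exactly one solution in $L^p$. This gives the first formula in \eqref{series}. The second follows from $(1-G_pH_p)^{-1}=1+G_p(1-H_pG_p)^{-1}H_p$.

\medskip

\noindent\emph{Proof of} (ii). We now indicate the drift in the notation. The operator
$$
G_p(b)H_p(b)=\nabla\cdot\cL^{\sigma-1}b\,\cL^{-\sigma}
$$
is linear in $b$. Subtracting the equations \eqref{veq} for $(b_n,f_n)$ and $(b,f)$, we therefore get
$$
\|v_n-v\|_p\le2\|g_n-g\|_p+2\|G_p(b_n-b)\|_{p\to p}\|H_p(b_n-b)v\|_p.
$$
By \eqref{ops}, the operators $G_p(b_n-b)$ and $H_p(b_n-b)$ are bounded uniformly in $n$. So it suffices to show that $H_p(b_n-b)\to0$ on the dense set $\cL^\sigma\mathcal S$. For $\varphi\in\mathcal S$,
$$
\|H_p(b_n-b)\cL^\sigma\varphi\|_p^p=\int_{\R^{1+d}}|b_n-b|\,|\varphi|^p\to0,
$$
because $b_n\to b$ in $L^1_\loc$ and the integrals of $|b_n-b|$ over unit balls are uniformly bounded.

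(If $b_n\in C_c^\infty$ and $f_n\in L^\infty$, as in \cite{KY}, then $\eta_n$ is the usual bounded solution. Indeed, both are the sum of the Duhamel series $\sum_{j\ge0}(\nabla\cdot\cL^{-1}b_n)^j\cL^{-1}f_n$.)

\medskip

\noindent\emph{Proof of} (iii). The function $\cL^{\sigma-1}(\delta_{t=0}\delta_x)$ is a translate of $k^{(1-\sigma)}$. By scaling,
\begin{equation}
\label{delta}
\|k^{(1-\sigma)}\|_p^p=C\int_0^\infty e^{-\lambda pt}\,t^{-\gamma-\frac{d(p-1)}\alpha}\,dt.
\end{equation}
This is finite exactly when $d(p-1)<1$.

\medskip

\noindent\emph{Proof of} (iv). Put $v:=\cL^{1-\sigma'}u$. As in (i), the equation is equivalent to $(1+Q_pR_p)v=\cL^{-\sigma'}f$, which has exactly one solution in $L^p$. The product $Q_pR_p$ is linear in $b$, and for $\varphi\in\mathcal S$
$$
\|R_p(b_n-b)\cL^{1-\sigma'}\varphi\|_p^p\le\int_{\R^{1+d}}|b_n-b|\,|\nabla\varphi|^p\to0.
$$
So the proof of (ii) applies. If $p>d+1$, then $k^{(1-\sigma')}\in L^{p'}$ by \eqref{delta} with $p'$ in place of $p$. Hence $v\mapsto u=k^{(1-\sigma')}*v$ is a bounded map from $L^p$ to $C_b(\R^{1+d})$. \hfill\qed

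\begin{remark}
The two theorems describe the same object. Let $\eta$ be the solution in Theorem \ref{thm2}(iii), and assume that $b$ also satisfies the hypothesis of Theorem \ref{thm1} with exponent $p'>d+1$. By \eqref{series}, $\eta$ vanishes for $t<0$. By \eqref{veq}, $e^{\lambda t}\eta$ satisfies \eqref{duhamel} with $u_0=k_{0,x}$, and $|b|^{1/p}\eta=H_pv\in L^p$. Let $u$ be the difference between $e^{\lambda t}\eta$ and the density of $\mathbb P_{0,x}$. Lemma \ref{gronwall}, applied to $|u|$, gives $bu=0$, and then \eqref{duhamel} gives $u=0$ a.e.\ on $S$. Thus the forward equation determines the law of $X_t$.
\end{remark}

\end{document}
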